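\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz}

\def\F{\mathfrak{F}}
\def\Q{\mathbb{Q}}
\def\Log{{\rm Log}}
\def\K{\mathsf{K}}
\def\KL{\mathsf{K4.3}}
\def\SL{\mathsf{S4.3}}
\def\SD{\mathsf{S4.2}}
\def\Up{\mathsf{Up}}

\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{lemma}[teo]{Lemma}

\title{Products of linear modal logics have no finite\\ and no canonical axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-dimensional products of modal logics with linearly ordered components. We prove that $\KL\times\KL$, $\SL\times\SL$ and the product logics of the rational plane are not finitely axiomatisable, which settles an open problem of many-dimensional modal logic. Although these logics are canonical, each of their axiomatisations contains infinitely many non-canonical formulas and infinitely many formulas without a first-order equivalent. The same holds for every logic between $\KL\times\K$ and $\SL\times\SD$.
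\end{abstract}

\section{Introduction}

Compare two bimodal logics: $\mathsf{S4}\times\mathsf{S4}$, the logic of products of two preorders, and $\SL\times\SL$, the logic of products of two linear preorders. Their components have finite Sahlqvist axiomatisations, and both products are canonical and recursively enumerable. By a theorem of Gabbay and Shehtman \cite{GS}, the first product is axiomatised by the axioms of its components together with
$$\Box_1\Box_2p\leftrightarrow\Box_2\Box_1p\qquad\mbox{and}\qquad\Diamond_1\Box_2p\to\Box_2\Diamond_1p.$$
For linear components this recipe fails \cite[Chapter 5]{GKWZ}, and it has remained open whether any finite set of axioms suffices for $\SL\times\SL$ or for $\KL\times\KL$ (see \cite{GKWZ,KM}). We answer this question, together with some finer ones. For a normal bimodal logic $L$ consider the following properties:
\begin{itemize}
\item[({\it I-i})] $L$ is finitely axiomatisable;
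\item[({\it I-ii})] $L$ is axiomatisable by a set of generalised Sahlqvist formulas;
\item[({\it I-iii})] $L$ has an axiomatisation in which all but finitely many formulas are canonical;
\item[({\it I-iv})] $L$ has an axiomatisation in which all but finitely many formulas are first-order definable;
\item[({\it I-v})] the class of Kripke frames for $L$ is defined by a set of first-order sentences.
\end{itemize}
We prove that all of them fail whenever
\begin{enumerate}[(a)]
\item $\KL\times\KL\ \subseteq\ L\ \subseteq\ \Log((\Q,\le)\times(\Q,\le))$, \ or
\item $\KL\times\K\ \subseteq\ L\ \subseteq\ \SL\times\SD$.
\end{enumerate}
The first interval contains $\KL\times\SL$, $\SL\times\SL$ and the logic of $(\Q,<)\times(\Q,<)$.

The closest earlier result is due to Kurucz and Marcelino \cite{KM}. They showed that logics such as $\KL\times\K$ and $\SL\times\mathsf{S4}$ cannot be axiomatised with finitely many variables. Their argument needs branching in the second component, so it does not reach the interval (a). For the logics which it covers, what is new here is the failure of ({\it I-ii})--({\it I-v}). This does not follow from the failure of ({\it I-i}): Hampson, Kikot, Kurucz and Marcelino \cite{HKKM} found two-dimensional products, involving the difference operator, which are not finitely axiomatisable but have infinite Sahlqvist axiomatisations. Products of two linear logics are known to be undecidable \cite{RZ}, and related systems with past modalities have been axiomatised with the help of irreflexivity rules \cite{Venema}. We allow only the standard rules.

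A canonical logic without property ({\it I-iii}) is called \emph{barely canonical}. The first examples were found by Hodkinson and Venema \cite{HV}; see also \cite{GH}. Among products the phenomenon is known in dimension three and higher, by the theorem of Bulian and Hodkinson on diagonal-free cylindric algebras \cite{BH}. We know of no earlier example among two-dimensional products of finitely axiomatisable logics.

Our method comes from Kikot's dichotomy theorem \cite{Kikot} for the logics of conditions $\forall x_0\exists x_1\dots\exists x_n\bigwedge x_iR_\lambda x_j$, which generalises an example of Hughes \cite{Hughes}. Suppose that every frame of a class must contain a certain cycle away from its root. Kikot takes one copy of the cycle for each vertex of a graph $G$ and redirects one edge of the cycle along the edges of $G$. The resulting \emph{pseudoproduct} contains the cycle only if $G$ has a loop. A modal formula, however, sees only finitely many colours, and cannot distinguish a loop from a monochromatic edge. Thus validity is governed by the chromatic number of $G$, and the graphs of \cite{HV} can be applied.

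The work lies in finding such a cycle in products of linear orders, where every point has only one future in each direction. Our frames describe a plane divided into two zones (Figure~\ref{fig:plane}). In the lower zone each column carries a vertex of $G$, and rows compare the vertices of neighbouring columns. Almost everywhere the columns can be arranged densely, so that no comparison takes place. In the upper zone the vertices are forgotten, and a diagonal copies a pattern from the vertical axis to the horizontal one. This pattern forces three columns to be neighbours, without saying which vertices they carry. The comparison then succeeds only if $G$ has a loop.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\draw (0,0) rectangle (4,6);
\draw (0,2)--(4,2);
\draw[thick] (0,2)--(4,6);
\draw[dashed] (0,3.8)--(1.8,3.8)--(1.8,0);
\draw[dashed] (0,4)--(2,4)--(2,0);
\draw[dashed] (0,4.2)--(2.2,4.2)--(2.2,0);
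\node[left] at (0,1) {$q_0$};
\node[left] at (0,2.8) {$q_1$};
\node[left] at (0,4) {$q_2,q_3,q_4$};
\node[left] at (0,5.2) {$q_5$};
\node at (1.2,5.2) {$(L_k,l)$};
\node at (3.15,3) {$(B,b_k)$};
\node[right] at (4,6) {$(D_k,d_k)$};
\node[right] at (4,4) {upper zone};
\node[right] at (4,1) {lower zone};
\node[below] at (2,0) {three neighbouring columns};
\end{tikzpicture}
\caption{The plane described by the frame $\F_a(G)$ of Section~\ref{sec:two}.}
\label{fig:plane}
\end{figure}

Sections~\ref{sec:two} and~\ref{sec:one} construct the frames for the intervals (a) and (b). Section~\ref{sec:col} relates validity in these frames to colourings. Sections~\ref{sec:erdos} and~\ref{sec:main} derive the results.

\section{Preliminaries}

\subsection{Product logics}

We use formulas with countably many variables and two diamonds $\Diamond_1,\Diamond_2$, interpreted in Kripke frames $(W,R_1,R_2)$. A set $\Sigma$ \emph{axiomatises} $L$ if $L$ is the least normal bimodal logic containing $\Sigma$. A formula is \emph{canonical} if it is valid in the canonical frame of the logic which it axiomatises, and \emph{first-order definable} if the class of its frames is defined by a first-order sentence. Generalised Sahlqvist formulas are canonical \cite{GV}; we need nothing else about them. A \emph{p-morphism} is a map satisfying the usual forth and back conditions. A surjective p-morphism is called a \emph{reduction}. Reductions preserve validity.

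The \emph{product} of frames $(X,R)$ and $(Y,R')$ has carrier $X\times Y$ and relations
$$(x,y)R_1(x',y')\iff xRx'\mbox{ and }y=y',\qquad (x,y)R_2(x',y')\iff x=x'\mbox{ and }yR'y'.$$
For unimodal logics $M,M'$, the logic $M\times M'$ consists of the formulas valid in all products of a frame for $M$ and a frame for $M'$. The frames for $\KL$ are the transitive frames in which any two distinct successors of a point are related in at least one direction. The frames for $\SL$ are the reflexive ones among them. Every preorder with a greatest element is a frame for $\SD$.

In a rooted frame for $\KL$ we write $\le$ for the reflexive closure of the relation. It is a preorder in which any two points are comparable. By $x<x'$ we mean that $x'\le x$ fails.

The next lemma is a standard use of frame formulas \cite{Fine}.

\begin{lemma}\label{frameformula}
Let $w$ be a point of a finite frame $\F$.
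\begin{enumerate}[(a)]
\item If $\F\models\KL\times\KL$, then there are frames $X,Y$ for $\KL$ with roots $x_0,y_0$ and a p-morphism $f:X\times Y\to\F$ with $f(x_0,y_0)=w$.
\item If $\F\models\KL\times\K$, then there are a frame $X$ for $\KL$ with root $x_0$, a frame $Y$ with root $y_0$, and a map $f:X\times Y_3\to\F$ with $f(x_0,y_0)=w$, which satisfies the forth and back conditions for $R_1$ everywhere and for $R_2$ at all points of $X\times Y_2$. Here $Y_n$ is the set of points reachable from $y_0$ in at most $n$ steps.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a variable $p_z$ for each point $z$ of $\F$. Let $\delta$ say that exactly one $p_z$ is true, that $p_z\to\Diamond_ip_{z'}$ whenever $zR_iz'$, and that $p_z\to\neg\Diamond_ip_{z'}$ otherwise. The formula
$$p_w\land\bigwedge_{m\le1,\ n\le3}\Box_1^m\Box_2^n\delta$$
is satisfiable in $\F$. Hence it is true at a point $(x_0,y_0)$ of a model on a product of the relevant type. Pass to the subframes generated by $x_0$ and $y_0$, and let $f(x,y)$ be the point $z$ for which $p_z$ is true at $(x,y)$. In case (a) we have $Y=Y_1$.
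\end{proof}

\subsection{Graphs}

In this paper a \emph{graph} is a pair $G=(V,E)$, where $V\ne\emptyset$, the relation $E$ is symmetric, and \emph{every vertex has a neighbour}. Loops are allowed. The chromatic number $\chi(G)$ is $\infty$ if $G$ has no proper colouring in finitely many colours, in particular if it has a loop. By $K_m$ we denote the complete loopless graph on $m\ge2$ vertices, and by $\sqcup$ disjoint union. Graphs are unimodal frames, so we may speak of their reductions. A proper $2$-colouring of a graph is a reduction onto $K_2$.

Given $G$, put $T=\{1,2\}\times V$. The \emph{kind} of $(k,v)\in T$ is $k$. Define subsets of $T$ by
$$N(1,v)=\{(1,v),(2,v)\},\qquad N(2,v)=\{(1,v)\}\cup\{(2,v')\mid vEv'\}.$$
Regard $u\in N(t)$ as a relation between two copies of $T$. It consists of one $4$-cycle for each vertex, with one edge of the cycle redirected along $E$. This is the pseudoproduct which both our constructions contain.

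\begin{lemma}\label{loop}
If $G$ has a loop at $\ell$, then $N(1,\ell)\subseteq N(2,\ell)$. If $G$ has no loops, then for all $v,v'\in V$ neither of $N(1,v)$, $N(2,v')$ contains the other.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, either inclusion gives $v=v'$ when we compare the elements of kind $1$. Comparing those of kind $2$, and recalling that $v$ has a neighbour, we obtain $vEv$.
\end{proof}

\subsection{Inverse limits}

Let $\F_0\leftarrow\F_1\leftarrow\cdots$ be a sequence of frames and reductions. Its \emph{inverse limit} $\varprojlim\F_i$ consists of the sequences $(z_i)$ in which each $z_{i+1}$ is mapped to $z_i$. Two sequences are related if they are related in every coordinate.

\begin{prop}[{\cite[Section 1.11]{Goldblatt}, \cite[Lemma 4.2]{GH}}]\label{limit}
If the frames $\F_i$ are finite and a canonical formula $\phi$ is valid in all of them, then $\phi$ is valid in the Kripke frame $\varprojlim\F_i$.
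\end{prop}

Indeed, the union of the chain of powerset algebras of the $\F_i$ is a countable algebra validating $\phi$. Its ultrafilter frame is $\varprojlim\F_i$, which is therefore isomorphic to a generated subframe of the canonical frame for $\phi$.

\section{Pseudoproducts for two linear components}\label{sec:two}

\subsection{The frame}

Fix a graph $G$. A point of our frame will be a pair consisting of a \emph{row state} (in upper case) and a \emph{column state} (in lower case). Every state has at most one next state, shown by an arrow. For all $u,t\in T$ and $k\in\{1,2\}$ we have the row states
$$W_u\to A_u\to Z,\qquad W'_t\to A'_t\to Z,\qquad L_k\to D_k\to B,\qquad O\to P,$$
and, with $k$ the kind of $t$, the column states
$$w_t\to a_t\to z_k\to b_k\to d_k\to l,\qquad o\to q_0\to q_1\to q_2\to q_3\to q_4\to q_5.$$
The letters $W$ and $w$ stand for `waiting', and $A$ and $a$ for `active'. We also need states in which lines leave the axes. For every $c$ of the form $w_t$ or $a_t$ we add a column state $c^\circ\to c$. For every $j\le5$ and $S\in\mathcal S_j$ we add a row state $S^j\to S$, where
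$$\mathcal S_0=\{W_u,W'_u\mid u\in T\},\quad \mathcal S_1=\mathcal S_5=\{L_1,L_2\},\quad\mathcal S_2=\mathcal S_4=\{L_2\},\quad\mathcal S_3=\{L_1\}.$$
The reflexive transitive closure of $\to$ is a partial order, denoted by $\preceq$.

\begin{defi}
The frame $\F_a(G)$ has the following points, where $u,t\in T$ and $k\in\{1,2\}$:
\begin{itemize}
\item[(P1)] $(O,o)$, \ $(P,w_t^\circ)$, \ $(P,a_t^\circ)$, \ and $(S^j,q_j)$ for $j\le 5$ and $S\in\mathcal S_j$;
\item[(P2)] $(S,w_t)$ and $(S,z_k)$ for $S\in\{W_u,W'_u,A_u,Z\}$;
\item[(P3)] $(S,a_t)$ for $S\in\{W_u,W'_u,Z\}$;
\item[(P4)] $(A_u,a_t)$ for $u\in N(t)$, \ and $(A'_t,w_t)$;
\item[(P5)] $(L_k,l)$, \ $(D_k,d_k)$, \ $(B,b_k)$.
\end{itemize}
Its relations are given by
$$(S,c)R_1(S',c')\iff S\preceq S',\qquad (S,c)R_2(S',c')\iff c\preceq c'.$$
\end{defi}

The points (P1) describe the axes, and all other points are called \emph{inner}. The points (P2)--(P4) describe the lower zone, and (P5) the upper zone.

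\subsection{Graphs without loops}

\begin{lemma}\label{bad-a}
If $G$ is finite and has no loops, then $\F_a(G)\not\models\KL\times\KL$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{frameformula}(a) gives a p-morphism $f:X\times Y\to\F_a(G)$ with $f(x_0,y_0)=(O,o)$. Write $f(x,y)=(S(x,y),c(x,y))$. By the forth condition, $x\le x'$ implies $S(x,y)\preceq S(x',y)$. By the back condition, if $S(x,y)\preceq S'$ and $(S',c')$ is a point, then $f(x',y)=(S',c')$ for some $x'\ge x$. The same holds for column states in the vertical direction.

Call $x\in X$ \emph{proper} if $f(x,y_0)\ne(O,o)$. Then $f(x,y_0)$ is $(P,w_t^\circ)$ or $(P,a_t^\circ)$ for some $t$, and the kind of $t$ is called the \emph{kind} of $x$. All $x'\ge x$ are proper as well. Call $y\in Y$ proper if $f(x_0,y)\ne(O,o)$. By the forth condition, $f(x,y)$ is inner exactly when both $x$ and $y$ are proper. In that case any index $t$ or $k$ of $c(x,y)$ agrees with the kind of $x$.

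\medskip
\emph{Claim 1.} Let $f(x,y)=(D_k,d_k)$ and $f(x',y')=(D_{k'},d_{k'})$ with $k\ne k'$. Then $x\le x'$ implies $y<y'$, and $y\le y'$ implies $x<x'$.

Suppose that $x\le x'$ and $y'\le y$. Then $S(x',y)\in\{D_k,B\}$ and $c(x',y)\in\{d_{k'},l\}$, but there is no such point. This proves the first implication. The second follows by exchanging the two points.

\medskip
Put $k_2=k_4=2$ and $k_3=1$. For $j=2,3,4$ use the back condition to choose $y_j$ with $c(x_0,y_j)=q_j$, and then $x_j$ with $f(x_j,y_j)=(D_{k_j},d_{k_j})$. Thus $x_j$ is proper and has kind $k_j$. We have $y_2<y_3<y_4$, and so $x_2<x_3<x_4$ by Claim 1. In Claims 2--4, $j$ is $2$ or $3$.

\medskip
\emph{Claim 2.} There are no $x$ of kind $k_{j+1}$ and $x'$ of kind $k_j$ with $x_j\le x\le x'\le x_{j+1}$.

Suppose there are. Choose $y,y'$ with $c(x,y)=d_{k_{j+1}}$ and $c(x',y')=d_{k_j}$. Three applications of Claim 1 give $y_j<y<y'<y_{j+1}$. Hence $c(x_0,y)$ and $c(x_0,y')$ belong to $\{q_j,q_{j+1}\}$. For $i\in\{2,3,4\}$, a row which starts at the point with column state $q_i$ can pass through $D_k$ only if $k=k_i$. Therefore $c(x_0,y)=q_{j+1}$ and $c(x_0,y')=q_j$, contrary to $y<y'$.

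\medskip
\emph{Claim 3.} If $S(x_j,y)$ is one of $W_u$, $W'_u$, $A_u$, then $S(x_{j+1},y)=S(x_j,y)$.

This state forms a point with each of $z_1,z_2$. Using the back condition twice, we find $x_j\le x\le x'$ such that $S(x',y)=S(x,y)=S(x_j,y)$, the kind of $x$ is $k_{j+1}$, and the kind of $x'$ is $k_j$. By Claim 2, $x_j<x_{j+1}<x'$. Now apply the forth condition.

\medskip
\emph{Claim 4.} The point $f(x_{j+1},y_0)$ has the form $(P,a_t^\circ)$.

Otherwise it is $(P,w_t^\circ)$, and $f(x_{j+1},y)=(A'_t,w_t)$ for some $y$. The point $f(x_j,y)$ is inner, so its row state is $A'_t$ or $W'_t$. In the first case $c(x_j,y)=w_t$, which is impossible because $x_j$ and $x_{j+1}$ have different kinds. The second case contradicts Claim 3.

\medskip
\emph{Claim 5.} $S(x_3,y)=A_u$ if and only if $S(x_4,y)=A_u$.

One direction is Claim 3. If $S(x_4,y)=A_u$, then $f(x_3,y)$ is inner, so $S(x_3,y)$ is $A_u$ or $W_u$. Claim 3 excludes $W_u$.

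\medskip
By Claim 4, $c(x_3,y_0)=a_t^\circ$ and $c(x_4,y_0)=a_{t'}^\circ$, where $t$ has kind $1$ and $t'$ has kind $2$. The sets
$$I=\{y\mid c(x_3,y)=a_t\},\qquad I'=\{y\mid c(x_4,y)=a_{t'}\}$$
are downward closed subsets of the set of proper elements of $Y$. Hence one contains the other. Suppose that $I\subseteq I'$, and let $u\in N(t)$. By the back condition, $f(x_3,y)=(A_u,a_t)$ for some $y$. Then $y\in I'$, and Claim 5 gives $f(x_4,y)=(A_u,a_{t'})$, so $u\in N(t')$. Thus $N(t)\subseteq N(t')$. In the same way $I'\subseteq I$ gives $N(t')\subseteq N(t)$. Both inclusions contradict Lemma~\ref{loop}.
\end{proof}

\subsection{Graphs with a loop}

\begin{lemma}\label{good-a}
If $G$ is at most countable and has a loop, then there is a reduction of $(\Q,\le)\times(\Q,\le)$ onto $\F_a(G)$.
\end{lemma}

\begin{proof}
Replacing each element of a non-empty countable linear order by a copy of $\Q$ gives an order isomorphic to $\Q$. So $(\Q,\le)$ reduces onto every such order, and it suffices to obtain $\F_a(G)$ from a product of two countable reflexive linear orders. We first build the lower zone step by step, and then add the upper zone and the axes.

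\medskip
\emph{Rows and columns.} Let $\Q'$ be $\Q$ with $0$ replaced by three elements $e_2<e_3<e_4$. In comparisons with non-zero real numbers all three count as $0$. We choose a set $X\subseteq\Q'$ of \emph{columns} and a set $Y\subseteq\Q$ of \emph{rows}, equipped with the following data.

A column $x$ has a label $t\in T$, whose kind $k$ is called the kind of $x$. It also has an interval $I_x=(\alpha,\beta)$, where $\beta$ is irrational and $\alpha$ is irrational or $-\infty$. Its state is $w_t$ below $I_x$, is $a_t$ in $I_x$, and is $z_k$ above $I_x$. If $\alpha=-\infty$, the column is called \emph{plain}, and $w_t$ is not among its states.

A row $y$ is ordinary or special. An \emph{ordinary} row has a label $u\in T$ and a bounded open interval $J_y$ with irrational ends. Its state is $W_u$ to the left of $J_y$, is $A_u$ in $J_y$, and is $Z$ to the right. A \emph{special} row has a label $t\in T$ and a set $J_y=\{x\}$, where $x$ is a column other than $e_3,e_4$. Its state is $W'_t$ to the left of $x$, is $A'_t$ at $x$, and is $Z$ to the right.

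Each state of a row or column, except $A'_t$, thus has a non-empty open interval of reals as its \emph{region}. We maintain the following condition:
\begin{itemize}
\item[($*$)] for all $x\in X$ and $y\in Y$, the state of $y$ at $x$ and the state of $x$ at $y$ form a point of $\F_a(G)$.
\end{itemize}

Let $\ell$ be a vertex with a loop. We start with no rows and with the columns $e_2,e_3,e_4$, labelled $(2,\ell),(1,\ell),(2,\ell)$. We fix irrationals $\beta_1<\beta_2<\beta_3<\beta_4$ and put
$$I_{e_3}=(-\infty,\beta_1),\qquad I_{e_4}=(-\infty,\beta_2),\qquad I_{e_2}=(\beta_3,\beta_4).$$
Then we carry out the following tasks.
\begin{itemize}
\item[(T1)] Given $t\in T$ and rationals $r<r'$, add between them two columns labelled $t$, one plain and one not.
\item[(T2)] Given a row $y$, a state $S$ of $y$ not of the form $A'_t$, a point $(S,c)$, and a rational $r$ in the region of $S$, add in this region a column $x>r$ whose state at $y$ is $c$.
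\item[(T3)] Given a column $x$, a state $c$ of $x$, a point $(S,c)$, and a rational $r$ in the region of $c$, add in this region a row $y>r$ whose state at $x$ is $S$.
\end{itemize}
Let us check that, when $X$ and $Y$ are finite, each task can be done by adding finitely many lines and preserving ($*$).

For (T1) and (T2), place a new column at an unused non-zero rational. No existing row has a state $A'_t$ there. By (P2), condition ($*$) can then fail only at rows lying in $I_x$. For (T1), choose $I_x$ containing no rows. For (T2), choose a label that fits $c$, and choose $I_x$ above $y$, around $y$, or below $y$, according as $c$ is $w_t$, $a_t$, or $z_k$. Make $I_x$ so short that it contains no row other than $y$.

For (T3), place a new row at an unused rational $y$. By (P2) and (P3), condition ($*$) can fail only at columns lying in $J_y$. There are four cases.
\begin{itemize}
\item If $S$ is $W_u$ or $Z$, make $y$ ordinary, with label $u$ in the first case and any label in the second. Take $J_y$ free of columns and, respectively, to the right or to the left of $x$.
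\item If $S=W'_t$, first add a column $x'>x$ at an unused non-zero rational, with label $t$ and with $I_{x'}$ above $y$ and all existing rows. Make $y$ special, with label $t$ and $J_y=\{x'\}$.
\item If $S=A'_t$, then $c=w_t$, so $x\ne e_3,e_4$. Make $y$ special, with label $t$ and $J_y=\{x\}$.
\item If $S=A_u$, make $y$ ordinary with label $u$, and let $J_y$ be a short interval around $x$. If $x$ is not one of the $e_j$, we can ensure that $J_y$ contains no other column. Otherwise let it contain just $e_2,e_3,e_4$, and choose $y$ sufficiently near the upper end of the region of $c$ (sufficiently large, if there is no upper end). Then neither of the other two columns has a state $a_t$ at $y$, with one exception: if $x=e_3$ and $c=a_{(1,\ell)}$, then $e_4$ has the state $a_{(2,\ell)}$. In this case $u\in N(1,\ell)\subseteq N(2,\ell)$, so ($*$) holds.
\end{itemize}
This last case is the only use of the loop. There are countably many tasks (T1), and each line gives rise to countably many further tasks. So all tasks can be done in $\omega$ steps. Let $X$ and $Y$ be the resulting linear orders.

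\medskip
\emph{The reduction.} Let $\hat X=\{\hat x\mid x\in X\}$ be a copy of $X$. We define $f$ on the product of the ordered sums $\{\star\}+X$ and $\{\star\}+Y+\hat X$. On $X\times Y$ it is given by ($*$). For $x,x'\in X$ of kinds $k,k'$ put
$$f(x,\hat x')=\begin{cases}(L_{k'},l)&\mbox{if }x<x',\\ (D_k,d_k)&\mbox{if }x=x',\\ (B,b_k)&\mbox{if }x>x'.\end{cases}$$
On the axes put $f(\star,\star)=(O,o)$, \ $f(x,\star)=(P,c^\circ)$ and $f(\star,y)=(S^0,q_0)$, where $c$ is the first state of the column $x$ and $S$ is the first state of the row $y$. Finally, for $x$ of kind $k$ put $f(\star,\hat x)=(L_k^j,q_j)$, where $j=1$ if $x<e_2$, \ $j=i$ if $x=e_i$, and $j=5$ if $x>e_4$.

Along each horizontal line the row states follow the arrows, and along each vertical line so do the column states. This is the forth condition. No state following the first state of a line is omitted, since the tasks put lines into every region and, by (T1), $X$ has no endpoints.

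For the back condition it remains to consider the states which belong to more than one point. We need all points with such a state to occur cofinally in the part of the line where this state holds. For $W_u,W'_u,A_u,Z$ this follows from (T2), and for $w_t,a_t,z_k$ from (T3). For $P,B,l,q_1,q_5$ it follows from (T1). For $q_0$ it follows from (T3) applied to the state $z_1$ of $e_3$. So $f$ is a p-morphism. By (T1) every column state occurs on some vertical line, and hence $f$ is surjective.
\end{proof}

\section{Pseudoproducts for one linear component}\label{sec:one}

When the second component may branch, a simpler frame suffices. Put $N(0)=\emptyset$.

\begin{defi}
The points of the frame $\F_b(G)$ lie on five levels. The relation $R_1$ is the least preorder satisfying the last column of the table.
$$\begin{array}{c|l|l}
\mbox{level}&\mbox{points}&R_1\\ \hline
0&\alpha_0,\ \alpha_1,\ \alpha_*&\alpha_0R_1\alpha_1R_1\alpha_*\\
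1&\beta^1,\ \beta^2,\ \beta_*,\ \beta_v\ (v\in V)&\mbox{all pairs are related}\\
2&\gamma_*,\ \gamma_t\ (t\in T\cup\{0\})&\mbox{all pairs are related}\\
3&\zeta,\ \delta_u,\ \delta_u^*,\ \varepsilon_u\ (u\in T)&\delta_uR_1\delta_u^*R_1\delta_uR_1\varepsilon_uR_1\zeta\\
4&\tau&
\end{array}$$
Each point $z\neq\tau$ has a non-empty set $\Up(z)$ of immediate successors on the next level. For $\alpha_*,\beta_*,\gamma_*$ and for the points of level $3$ it is the whole next level. Further,
$$\Up(\alpha_0)=\{\beta^1,\beta^2\},\qquad \Up(\alpha_1)=\{\beta_v\mid v\in V\},$$
$$\Up(\beta^k)=\{\gamma_{(k,v)}\mid v\in V\},\qquad \Up(\beta_v)=\{\gamma_{(1,v)},\gamma_0\},$$
$$\Up(\gamma_t)=\{\zeta\}\cup\{\delta_u\mid u\in T\}\cup\{\varepsilon_u\mid u\in N(t)\}.$$
The relation $R_2$ is the reflexive transitive closure of the immediate successor relation.
\end{defi}

\begin{lemma}\label{bad-b}
If $G$ is finite and has no loops, then $\F_b(G)\not\models\KL\times\K$.
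\end{lemma}

\begin{proof}
Otherwise take $f$ from Lemma~\ref{frameformula}(b) with $f(x_0,y_0)=\alpha_0$. Since $R_1$ preserves levels, the level of $f(x,y)$ depends only on $y$. Choose $x_1$ with $f(x_1,y_0)=\alpha_1$, and a successor $y_1$ of $y_0$ with $f(x_0,y_1)=\beta^2$. Then $f(x_1,y_1)=\beta_v$ for some $v$. Choose a successor $y_2$ of $y_1$ with $f(x_1,y_2)=\gamma_{(1,v)}$. Then $f(x_0,y_2)=\gamma_{(2,v')}$ for some $v'$.

By Lemma~\ref{loop} there is $u\in N(1,v)\setminus N(2,v')$. Choose a successor $y_3$ of $y_2$ with $f(x_1,y_3)=\varepsilon_u$. The point $f(x_0,y_3)$ is an $R_1$-predecessor of $\varepsilon_u$ in $\Up(\gamma_{(2,v')})$, so it is $\delta_u$. Hence $f(x,y_3)=\delta_u^*$ for some $x$. As $\varepsilon_uR_1\delta_u^*$ fails, we have $x<x_1$, and so $f(x,y_0)\in\{\alpha_0,\alpha_1\}$. But $\delta_u^*$ is not $R_2$-reachable from either of these points, a contradiction.
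\end{proof}

\begin{lemma}\label{good-b}
If $G$ is at most countable and has a loop, then $\F_b(G)\models\SL\times\SD$.
\end{lemma}

\begin{proof}
We assemble a product from runs, as in the quasimodel method \cite{GKWZ}. Let $\ell$ be a vertex with a loop, and let $X=\{0\}\cup\{x\in\Q\mid x\ge1\}$, ordered by $\le$. A map $\rho$ from $X$ to level $1$ or $2$ is \emph{sparse} if it takes every value of the level at arbitrarily large arguments, and on each bounded set differs from the starred point only finitely often. A \emph{run} is one of the following maps:
\begin{itemize}
\item the map with $\rho(0)=\alpha_0$, $\rho(1)=\alpha_1$ and $\rho(x)=\alpha_*$ for $x>1$;
\item a sparse map to level $1$ such that $(\rho(0),\rho(1))$ is $(\beta^2,\beta_\ell)$ or has the form $(\beta^1,\beta_v)$;
\item a sparse map to level $2$ such that $(\rho(0),\rho(1))=(\gamma_t,\gamma_{t'})$ with $N(t')\subseteq N(t)$;
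\item a p-morphism from $X$ to level $3$ or $4$ with the relation $R_1$.
\end{itemize}
Every run is a p-morphism with respect to $R_1$. We claim that for every run $\rho$ below level $4$, every $x\in X$ and every $z\in\Up(\rho(x))$, there is a run $\rho'$ with $\rho'(x)=z$ and $\rho'(x')\in\Up(\rho(x'))$ for all $x'$.

Suppose first that $\rho$ has level $0$ or $1$. Each element of $\Up(\rho(0))$ is the first component, and each element of $\Up(\rho(1))$ is the second component, of a permitted initial pair from $\Up(\rho(0))\times\Up(\rho(1))$. For level $0$ this is immediate. For level $1$ use the pairs $(\gamma_t,\gamma_0)$, together with $(\gamma_{(1,v)},\gamma_{(1,v)})$ if $\rho$ starts with $(\beta^1,\beta_v)$, and with $(\gamma_{(2,\ell)},\gamma_{(1,\ell)})$ if it starts with $(\beta^2,\beta_\ell)$. The last pair is permitted by Lemma~\ref{loop}. So we can define $\rho'$ at $0$, $1$ and $x$. At the other arguments where $\rho$ is not starred, choose any immediate successor. At the remaining arguments use the starred point, except along one sequence tending to infinity, where we list each point of the level infinitely often.

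Now suppose that $\rho$ has level $2$. If $z=\zeta$, let $\rho'$ be constant. If $z=\varepsilon_u$ and $x\in\{0,1\}$, let $\rho'$ be $\varepsilon_u$ up to and including $x$, and $\zeta$ afterwards; this is possible because $N(t')\subseteq N(t)$. If $z=\varepsilon_u$ and $x>1$, let $\rho'$ be $\varepsilon_u$ at $x$ and $\zeta$ afterwards. Before $x$ let it be $\delta_u$, except along a sequence increasing to $x$ on which $\rho$ equals $\gamma_*$; there let it be $\delta_u^*$. If $z$ is $\delta_u$ or $\delta_u^*$, take the run just described for $\varepsilon_u$ at some $x''>\max(x,1)$ with $\rho(x'')=\gamma_*$, and set its value at $x$ to $z$. This proves the claim.

Let $Y$ be the set of runs, ordered pointwise by $R_2$. The constant run $\tau$ is its greatest element. The map $(x,\rho)\mapsto\rho(x)$ is a p-morphism from $X\times Y$ to $\F_b(G)$, where the back condition for $R_2$ follows by iterating the claim. It is surjective, since its image contains $\alpha_0$, which generates the frame.
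\end{proof}

\section{Pseudoproducts and colourings}\label{sec:col}

From now on we treat the two cases together. By $\F(G)$ we mean $\F_a(G)$ or $\F_b(G)$, and $L^-\subseteq L^+$ are the ends of the corresponding interval (a) or (b).

\begin{lemma}\label{uniform}
\begin{enumerate}[(i)]
\item A reduction of $G$ onto $G'$ induces a reduction of $\F(G)$ onto $\F(G')$.
\item For a sequence of graphs and reductions $G_0\leftarrow G_1\leftarrow\cdots$, the limit $\varprojlim G_i$ is a graph, and $\varprojlim\F(G_i)\cong\F(\varprojlim G_i)$.
\item For every ultrafilter $U$ we have $\prod_U\F(G_i)\cong\F(\prod_UG_i)$.
\item If $\F(G)\not\models\phi$, then $\F(G')\not\models\phi$ for some at most countable elementary substructure $G'$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the \emph{sort} of a point what remains of its name after the vertices of $G$ are erased. There are finitely many sorts, and a point is given by its sort and a tuple of at most two vertices. Whether a tuple gives a point of a fixed sort, and whether two points of fixed sorts are related by $R_i$, is in each case expressed by one of the conditions `true', `false', $v=v'$, $vEv'$, chosen independently of $G$. (For the $R_2$-successors of $\beta^2$ we use here that every vertex has a neighbour.)

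(i) Let $h$ be the reduction, and apply it to all vertices in the name of a point. This map preserves the relations. It is surjective because $h$ is surjective on vertices and on edges. For the back condition we must lift the vertices of a successor of the image of a point. In $\F_b(G)$ there is at most one vertex to lift. It is unconstrained, or must equal a given vertex, or must be adjacent to a given vertex, and in each case a lift exists because $h$ is a reduction. In $\F_a(G)$ consider $R_1$; the case of $R_2$ is symmetric. If $h(S)\preceq S''$, then $S''=h(S')$ for some $S'\succeq S$. Each point $(h(S'),c'')$ lifts to a point $(S',c')$, since the vertex of $c'$, if any, is subject to one of the same three constraints.

(ii) The limit is non-empty by surjectivity. A neighbour of any of its vertices is found coordinate by coordinate, using the back condition. Sorts are constant along the elements of $\varprojlim\F(G_i)$, and each of the four conditions holds in $\varprojlim G_i$ exactly when it holds in every coordinate.

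(iii) This follows from \L o\'s's theorem, since there are finitely many sorts.

(iv) A valuation of the variables of $\phi$ amounts to finitely many relations on $V$ of arity at most two. That it refutes $\phi$ is a first-order statement about $G$ expanded by these relations. Apply the L\"owenheim--Skolem theorem.
\end{proof}

The next lemma is the counterpart of Lemma 5.1 of \cite{Kikot}.

\begin{lemma}\label{colouring}
\begin{itemize}
\item[(C1)] For every $\phi\in L^+$ there is a finite $m(\phi)\ge2$ such that $\F(G)\models\phi$ for all graphs $G$ with $\chi(G)\ge m(\phi)$.
\item[(C2)] For every $m\ge2$ there is $\psi_m\in L^-$ such that $\F(K_m\sqcup H)\not\models\psi_m$ for all $2$-colourable graphs $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(C1) By Lemmas~\ref{good-a}, \ref{good-b} and \ref{uniform}(iv), $\F(G)\models L^+$ for every graph $G$ with a loop. So let $G$ be loopless, and suppose that some valuation refutes $\phi$ in $\F(G)$. We show that if $\chi(G)$ is large enough, then $\phi$ is also refuted in $\F(G')$, where $G'$ is $G$ with one loop added. This is a contradiction.

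\emph{Case} (a). Let $\phi$ have $n$ subformulas, and put $m(\phi)=2^{2^n}+1$. For $vEv'$ denote the point $(A_{(2,v)},a_{(2,v')})$ by $[v,v']$. Its \emph{type} is the set of subformulas of $\phi$ true at it. We pass from arcs to vertices in the standard way \cite{HE}: colour $v$ by the set of types of all points $[v,v']$. This colouring uses at most $2^{2^n}$ colours, so some adjacent vertices $v_1$ and $v$ have the same colour. Hence $[v_1,v]$ has the same type as $[v,v_2]$ for some neighbour $v_2$ of $v$.

Add a loop at $v$. Then $\F(G')$ is $\F(G)$ with one new point $[v,v]$. Give it the same variables as $[v,v_2]$. It lies in the $R_1$-cluster of $[v,v_2]$ and in the $R_2$-cluster of $[v_1,v]$. We show by induction that each subformula of $\phi$ keeps its truth value at all old points, and has the same value at $[v,v]$ as at these two. The Boolean cases are clear. For $\Diamond_1$, a point sees $[v,v]$ exactly when it sees $[v,v_2]$, so no old truth value changes; moreover, these two points have the same $R_1$-successors. For $\Diamond_2$ use $[v_1,v]$ in the same way. So $\phi$ is refuted in $\F(G')$.

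\emph{Case} (b). Let $\phi$ have $n$ variables, and put $m(\phi)=2^n+1$. Colour $v$ by the set of these variables true at $\varepsilon_{(2,v)}$, and take adjacent $v,v'$ of the same colour. Apart from themselves, $\varepsilon_{(2,v)}$ and $\varepsilon_{(2,v')}$ have the same successors under each relation. So they satisfy the same formulas in the variables of $\phi$. A loop at $v$ only adds the pair $(\gamma_{(2,v)},\varepsilon_{(2,v)})$ to $R_2$. Since $\gamma_{(2,v)}$ already sees $\varepsilon_{(2,v')}$, no subformula of $\phi$ changes its truth value anywhere.

(C2) By Lemma~\ref{bad-a} or \ref{bad-b}, some $\psi_m\in L^-$ is refuted in $\F(K_m\sqcup K_2)$. The graph $K_m\sqcup H$ reduces onto $K_m\sqcup K_2$, so Lemma~\ref{uniform}(i) applies.
\end{proof}

\section{Applying Erd\H os graphs}\label{sec:erdos}

We can now prove the central theorem. Given Lemma~\ref{colouring}, the argument follows \cite{HV,GH,Kikot}.

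\begin{teo}\label{canonical}
Let $L$ be a normal logic with $L^-\subseteq L\subseteq L^+$. Then $L$ is not axiomatised by a single formula together with a set of canonical formulas.
\end{teo}

We use the following result of Hodkinson and Venema, which refines Erd\H os's construction of graphs with large girth and chromatic number.

\begin{teo}[{\cite[Theorem 2.3]{HV}}]\label{hv}
For every $s\ge2$ there is a sequence of finite graphs and reductions $H_0\leftarrow H_1\leftarrow\cdots$ such that $\chi(H_i)=s$ and $H_i$ has no odd cycles of length at most $i$.
\end{teo}

Isolated vertices are not excluded in \cite{HV}, but they may be deleted: under a reduction, a vertex is isolated exactly when its image is.

\begin{proof}[Proof of Theorem~\ref{canonical}]
Suppose that $\{\phi\}\cup\Sigma$ axiomatises $L$, where the formulas of $\Sigma$ are canonical. Put $m=m(\phi)$. The formula $\psi_m$ belongs to $L$, so it is derivable from $\{\phi\}\cup\Sigma_0$ for some finite $\Sigma_0\subseteq\Sigma$. Choose $s\ge2$ such that $s\ge m(\sigma)$ for all $\sigma\in\Sigma_0$, and take the graphs $H_i$ from Theorem~\ref{hv}.

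Let $H=\varprojlim H_i$. A cycle of odd length $n$ in $H$ would project to a closed walk of length $n$ in $H_n$, and this walk would contain an odd cycle. So $H$ is $2$-colourable.

Extend the reductions to the graphs $K_m\sqcup H_i$ by the identity on $K_m$. By (C1), all the finite frames $\F(K_m\sqcup H_i)$ validate $\Sigma_0$. By Lemma~\ref{uniform}(i),(ii) and Proposition~\ref{limit}, so does $\F(K_m\sqcup H)$. Since $\chi(K_m\sqcup H)\ge m$, this frame also validates $\phi$, again by (C1). Hence it validates $\psi_m$, contrary to (C2).
\end{proof}

Ultraproducts can be treated similarly, as was done by Hirsch and Hodkinson for relation algebras \cite{HH}.

\begin{teo}\label{ultra}
Let $L$ be a normal logic with $L^-\subseteq L\subseteq L^+$, axiomatised by $\{\phi\}\cup\Sigma$. Then the class of frames for $\Sigma$ is not closed under ultraproducts.
\end{teo}

\begin{proof}
Put $m=m(\phi)$. For $j\ge2$, Theorem~\ref{hv} gives a finite graph $C_j$ with $\chi(C_j)=j$ and no odd cycles of length at most $j$. For $i\ge2$ let $G_i$ be the disjoint union of all $C_j$ with $j\ge i$. Then $\chi(G_i)=\infty$, so $\F(K_m\sqcup G_i)\models\Sigma$ by (C1).

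A non-principal ultraproduct $H$ of the $G_i$ has no odd cycles, and so is $2$-colourable. By Lemma~\ref{uniform}(iii), the corresponding ultraproduct of the frames is isomorphic to $\F(K_m\sqcup H)$. This frame validates $\phi$ by (C1) and refutes $\psi_m\in L$ by (C2). Therefore it is not a frame for $\Sigma$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{teo}\label{main}
Let $L$ be a normal bimodal logic between $\KL\times\KL$ and $\Log((\Q,\le)\times(\Q,\le))$, or between $\KL\times\K$ and $\SL\times\SD$. Then $L$ has none of the properties ({\it I-i})--({\it I-v}).
\end{teo}

\begin{proof}
Finitely many axioms can be replaced by their conjunction.

({\it I-iii}): this is excluded by Theorem~\ref{canonical}.

({\it I-i}), ({\it I-ii}): each of them implies ({\it I-iii}).

({\it I-iv}): the class of frames for a set of first-order definable formulas is closed under ultraproducts, so Theorem~\ref{ultra} applies.

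({\it I-v}): apply Theorem~\ref{ultra} with $\phi=\top$ and $\Sigma=L$.
\end{proof}

\begin{cor}
The following logics are not finitely axiomatisable, and each of their axiomatisations contains infinitely many non-canonical formulas:
\begin{enumerate}[(i)]
\item $M\times M'$, where $M$ is $\KL$ or $\SL$, and $M'$ is one of $\KL$, $\SL$, $\K$, $\mathsf{D}$, $\mathsf{T}$, $\mathsf{K4}$, $\mathsf{S4}$, $\SD$;
\item the logic of any class of products of two strict or reflexive linear orders which contains $(\Q,<)\times(\Q,<)$ or $(\Q,\le)\times(\Q,\le)$.
\end{enumerate}
\end{cor}

\begin{proof}
All these logics lie in one of the two intervals. For (ii), note that $(\Q,<)$ is isomorphic to a sum of copies of itself indexed by $\Q$, and so reduces onto $(\Q,\le)$.
\end{proof}

The logics in (i) are determined by classes of frames closed under ultraproducts, and are therefore canonical by Fine's theorem (see \cite{GoldblattFine}). So they are barely canonical.

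\section{Discussion}

Our results leave $\KL\times\mathsf{S5}$ and $\SL\times\mathsf{S5}$ untouched. In both constructions a column loses information as one moves up, and this cannot happen when the vertical relation is an equivalence. To our knowledge the finite axiomatisability of these two logics is still open; see \cite{KM2} for a study of the finite frames of the first.

A second question concerns the number of variables. In case (b) the bound $m(\phi)$ depends only on the number of variables in $\phi$. So the frames $\F_b(K_m)$ show that no logic in this interval is axiomatisable with finitely many variables, in agreement with \cite{KM}. In case (a) the edges of $G$ are points of the frame, and our bound depends on the length of $\phi$. We do not know whether $\KL\times\KL$ has an infinite axiomatisation in finitely many variables.

Finally, the frames $\F_a(G)$ branch towards the past. It would be interesting to know whether Theorem~\ref{main} has an analogue for products of linear tense logics.

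\end{document}
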